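\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[letterpaper, portrait, margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}

\title{A Convexity Proof of Osterman's Conjugacy Theorem\\ for Dispersing Billiard Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study planar billiards outside three convex analytic scatterers that satisfy the non-eclipse condition. Osterman showed that the perimeters of a two-parameter family of periodic orbits determine the collision map, up to analytic conjugacy, near a homoclinic orbit. We give a short proof. Each perimeter is the minimum of an explicit convex function of two variables, and comparing two such minima replaces all asymptotic expansions and the induction on their coefficients. We also obtain the converse, with the normalization it requires, and recover the third scatterer from the other two.
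\end{abstract}

\section{Introduction}

In a billiard system, a particle moves along straight lines in a planar table and reflects elastically at the boundary. The \emph{marked length spectrum} records the perimeter of each periodic orbit together with a label for that orbit, and one would like to know how much of the system it determines.

Let $\mathcal{B}$ be the class of systems with table $\R^2 \setminus (D_1 \cup D_2 \cup D_3)$, where the \emph{scatterers} $D_i$ are disjoint compact convex sets with analytic, positively curved boundaries, and no line meets all three (the \emph{non-eclipse condition}). Earlier work on this class includes the following:
\begin{itemize}
    \item B\'alint, De Simoi, Kaloshin, and Leguil \cite{BDKL} studied the perimeters of periodic orbits that approach a homoclinic orbit. The last three authors \cite{DKL} showed that the marked length spectrum generically determines the table when $D_1 \cup D_2$ has two axes of symmetry.
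    \item Florio and Leguil \cite{FL} showed that the perimeters of all periodic orbits in a horseshoe determine the dynamics on that horseshoe, up to a conjugacy that is smooth in the sense of Whitney.
    \item Osterman \cite{Osterman} obtained an analytic conjugacy near a homoclinic orbit from a two-parameter family of perimeters, with no symmetry or genericity assumption. This is the result we reprove.
\end{itemize}

We describe a collision on $\partial D_i$ by the counter-clockwise arc length $s$ and the tangential component $r$ of the unit velocity. Let $F$ be the collision map, $\tau$ the distance to the next collision, and $I(s,r) = (s,-r)$ the time reversal. Put $\alpha = r\,ds$ and $\omega = ds \wedge dr$. The \emph{coding} of a non-escaping point lists the scatterers that its orbit visits. We use two standard facts:
\begin{enumerate}[label = (F\arabic*)]
    \item The coding is a homeomorphism from the non-escaping set $\mathcal{C}$ onto the sequences in $\{1,2,3\}^\Z$ with $i_k \neq i_{k+1}$ for all $k$. No collision in $\mathcal{C}$ is tangential, so $F$ and $\tau$ are analytic near $\mathcal{C}$ (see \cite{Morita} and \cite[Section 1]{DKL}).
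    \item We have $I \circ F \circ I = F^{-1}$ and $F^*\alpha - \alpha = d\tau$, and all four entries of $DF$ in the coordinates $(s,r)$ are negative (see \cite[Chapter 2]{CM}, in particular (2.26)).
\end{enumerate}

Let $p_1, p_2$ be the $2$-periodic orbit between $D_1$ and $D_2$, with $p_i$ on $D_i$, and let $\ell_0$ be the distance between these scatterers. Following \cite{Osterman}, let $\{x_k^{m,n}\}_{k \in \Z}$ be the periodic orbit with coding $3(12)^{m-1}13(12)^{n-1}1$, so that $x_0^{m,n}$ and $x_{2m}^{m,n}$ are on $D_3$. Its perimeter over $2m+2n$ collisions is denoted $\ell_{m,n}$. Let $\{x_k^\infty\}_{k \in \Z}$ be the homoclinic orbit with coding $\ldots 2121\,3\,1212 \ldots$, with $x_0^\infty$ on $D_3$. Its closure is $\Gamma = \{x_k^\infty\}_{k \in \Z} \cup \{p_1,p_2\}$. Comparing codings, we obtain from (F1) that
\begin{equation} \label{symmetry}
    x_{2m+k}^{m,n} = x_k^{n,m}, \qquad I(x_k^{m,n}) = x_{2m-k}^{m,n}, \qquad I(x_k^\infty) = x_{-k}^\infty,
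\end{equation}
and
\begin{equation} \label{shadow}
    \max_{-n \leq k \leq m} \operatorname{dist}(x_k^{m,n}, x_k^\infty) \to 0 \qquad \text{as } m,n \to \infty.
\end{equation}
We will see that $\ell_{m,n} - 2(m+n)\ell_0$ converges as $m,n \to \infty$, and we call its limit $2L_\infty$. Objects belonging to a second system carry a tilde.

\begin{definition}
    A \emph{conjugacy near the homoclinic orbit} is an analytic diffeomorphism $\Psi$ from a neighborhood of $\Gamma$ to a neighborhood of $\tilde\Gamma$ such that $\Psi(x_k^\infty) = \tilde x_k^\infty$ for all $k$ and $\Psi \circ F = \tilde F \circ \Psi$ near $\Gamma$.
\end{definition}

Theorem 1 of \cite{Osterman} asserts that two systems share the data $\ell_{m,n}$ exactly when such a conjugacy exists. Read literally, the ``if'' half is false: dilating a table by $c$ gives the conjugacy $(s,r) \mapsto (cs,r)$ and multiplies all perimeters by $c$. The argument given there for this half rests on a formula for $\ell_{m,n}$ that holds for large $m$ and $n$ and involves the constants $\ell_0$ and $L_\infty$, in addition to invariants of area-preserving conjugacy. The following statement contains the ``only if'' half in full, together with the corrected converse.

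\begin{theorem} \label{th:conj}
    Consider two systems in $\mathcal{B}$.
    \begin{enumerate}[label = (\alph*)]
        \item Suppose there are constants $c > 0$ and $c_1, c_2 \in \R$ such that
        \begin{equation} \label{affine}
            \tilde\ell_{m,n} = c\,\ell_{m,n} + c_1(m+n) + c_2 \qquad \text{for all sufficiently large $m$ and $n$.}
        \end{equation}
        Then there is a conjugacy $\Psi$ near the homoclinic orbit with $\Psi^*\tilde\omega = c\,\omega$.
        \item Conversely, every conjugacy $\Psi$ near the homoclinic orbit satisfies $\Psi^*\tilde\omega = c\,\omega$ near $\Gamma$ for some constant $c > 0$, and (\ref{affine}) holds with this $c$ and some $c_1, c_2$.
    \end{enumerate}
    In particular, $\tilde\ell_{m,n} = \ell_{m,n}$ for all large $m$ and $n$ if and only if there is an area-preserving conjugacy near the homoclinic orbit, $\tilde\ell_0 = \ell_0$, and $\tilde L_\infty = L_\infty$.
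\end{theorem}

We also reprove Theorem 2 of \cite{Osterman}. Its proof there takes both tables in a normalized position, which we make explicit. The \emph{axis} is the line containing the shortest segment between $D_1$ and $D_2$; it misses $D_3$ by the non-eclipse condition.

\begin{theorem} \label{th:fixed}
    Suppose two systems in $\mathcal{B}$ have $\tilde D_1 = D_1$, $\tilde D_2 = D_2$, and third scatterers on the same side of the axis. If $\tilde\ell_{m,n} = \ell_{m,n}$ for all large $m$ and $n$, then $\tilde D_3 = D_3$.
\end{theorem}

The proof has three steps. In Section \ref{sec:normal}, we put the dynamics in normal form. In Section \ref{sec:length}, we express $\ell_{m,n}$ as the minimum of a convex function built from two analytic germs $P$ and $Q$, which encode the normal form and the excursion to $D_3$. In Section \ref{sec:compare}, we note that two functions with the same minimum value agree somewhere between their minimizers. This forces two systems with the same data to have the same $P$ and $Q$. This last step replaces the triangular power series and the recovery of their coefficients in Sections 3 and 5 of \cite{Osterman}. Besides (F1) and (F2), the only result we quote is Moser's normal form theorem.

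Several ingredients come from earlier work. The use of Birkhoff coordinates and a gluing map is from \cite{DKL}. The orbits $x^{m,n}$, the use of their two energies as coordinates, the computation of perimeters as actions, and the final step in the proof of Theorem \ref{th:fixed} follow \cite{Osterman}. Generating functions with a term $h \log h$ are familiar from separatrix maps \cite{Treschev}, and shadowing orbits are described variationally in, for example, \cite{BN}. Evaluating two actions at each other's minimizers is a standard device in Aubry--Mather theory. The cohomological identity used for the converse has a counterpart in \cite{FL}. Our contribution is to combine these into the minimum formula of Proposition \ref{prop:min} and the comparison in Proposition \ref{prop:compare}.

\section{Birkhoff Coordinates and the Gluing Involution} \label{sec:normal}

\begin{theorem}[Moser \cite{Moser}]
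    Let $T$ be an analytic map of the plane, defined near a fixed point and preserving the area form $\omega$. Suppose that the eigenvalues of $DT$ at this point are positive and different from $1$. Then there are analytic coordinates $(\xi,\eta)$ centered at the fixed point in which $\omega = d\xi \wedge d\eta$ and $T$ is the map
    $$ N(\xi,\eta) = \big(e^{-\theta(h)}\xi,\ e^{\theta(h)}\eta\big), \qquad h = \xi\eta, $$
    where $\theta$ is analytic and $\theta(0) > 0$.
\end{theorem}

By (F2), the matrix $DF^2(p_1)$ has positive entries and determinant $1$. Hence the theorem applies to $F^2$ at $p_1$, and the contracting eigenvector $\partial_\xi$ has negative slope in the $(s,r)$-plane. We call $(\xi,\eta)$ \emph{Birkhoff coordinates}.

\begin{lemma} \label{lem:weight}
    Let $u$ and $\mu$ be analytic germs with $u \circ N = \mu(h)\,u$. If $\mu(0) = 1$, then $u$ is an analytic function of $h$. If $\mu(0) = e^{\theta(0)}$, then $u/\eta$ is an analytic function of $h$.
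\end{lemma}

\begin{proof}
    Let $u_k$ collect the terms $\xi^i\eta^j$ of the Taylor series of $u$ with $j - i = k$. The hypothesis reads $(e^{k\theta(h)} - \mu(h))\,u_k = 0$ for every $k \in \Z$. So $u_k = 0$ unless $e^{k\theta(0)} = \mu(0)$.
\end{proof}

\begin{lemma} \label{lem:reversible}
    The Birkhoff coordinates can be chosen so that $I(\xi,\eta) = (\eta,\xi)$.
\end{lemma}

\begin{proof}
    Write $I = (u,v)$. From $I \circ N = N^{-1} \circ I$, we see that $uv$ is $N$-invariant and that $u \circ N = e^{\theta(uv)}u$. Two applications of Lemma \ref{lem:weight} give $uv = \phi(h)$ and $u = \sigma(h)\eta$, where $\phi(0) = 0$ and $\sigma(0) \neq 0$. Then $du \wedge dv = -\phi'(h)\,\omega$, and $I^*\omega = -\omega$ forces $\phi(h) = h$. Thus $I = (\sigma\eta, \xi/\sigma)$.

    Every vector $w$ of negative slope satisfies $\omega(w, DI\,w) > 0$. Taking $w = \partial_\xi$ at $p_1$ gives $\sigma(0) > 0$. The coordinates $(\xi/\sqrt{\sigma}, \eta\sqrt{\sigma})$ leave $\omega$ and $N$ in the same form, and $I$ interchanges them.
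\end{proof}

Fix a square $V = \{|\xi|, |\eta| < \delta\}$ so small that $V$ and $N(V)$ lie in a coordinate disc where the above holds, and such that on $V$ we have $\theta(h) > \theta(0)/2$ and $\partial_\xi$ has negative slope. By (F1), for every sufficiently large odd integer $K$,
\begin{equation} \label{inV}
    x_k^\infty \in V \ \text{ for odd } |k| \geq K, \qquad x_k^{m,n} \in V \ \text{ for odd } k \in [K, 2m-K].
\end{equation}
Fix such a $K$, using the same one for both systems when two are compared. Let $q = x_K^\infty$. The forward $N$-orbit of $q$ stays in $V$, so $\eta(q) = 0$. Changing the signs of both coordinates if necessary, we arrange that $\xi(q) > 0$.

The excursion to $D_3$ is described by the \emph{gluing involution}
$$ J := F^{2K} \circ I, $$
defined near $q$. By (\ref{symmetry}) and (F2), $J(q) = q$ and $J \circ J$ is the identity.

\begin{lemma} \label{lem:coord}
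    The functions $a := h$ and $b := h \circ J$ are analytic coordinates centered at $q$, in which $J(a,b) = (b,a)$.
\end{lemma}

\begin{proof}
    At $q$, the kernel of $da = \xi(q)\,d\eta$ is spanned by $\partial_\xi$, which has negative slope. The kernel of $db$ is spanned by $DJ\,\partial_\xi$. This has positive slope, because $I$ reverses slopes and $DF^{2K}$ has positive entries. So $da$ and $db$ are independent.
\end{proof}

\section{Perimeters as Minimum Values} \label{sec:length}

Let $P$ be the primitive of $\theta$ with $P(0) = 2\ell_0$.

\begin{proposition} \label{prop:min}
    There is an analytic function $Q(a,b)$ near $q$, with
    \begin{equation} \label{Q-xi}
        \partial_a Q = -2\log\xi,
    \end{equation}
    such that for all large $m$ and $n$, the perimeter $\ell_{m,n}$ is the minimum of
    $$ f_{m,n}(a,b) := (m-K)P(a) + (n-K)P(b) + (a\log a - a) + (b\log b - b) + Q(a,b) $$
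    on the rectangle $R_{m,n} := (0,m^{-2}) \times (0,n^{-2})$. The minimum is attained only at the coordinates $(a_{m,n}, b_{m,n})$ of the point $x_K^{m,n}$, and as $m,n \to \infty$,
    \begin{equation} \label{asymp}
        a_{m,n} \sim \xi(q)^2 e^{-(m-K)\theta(0)}, \qquad b_{m,n} \sim \xi(q)^2 e^{-(n-K)\theta(0)}.
    \end{equation}
\end{proposition}

\begin{proof}
    We first compute lengths near $p_1$. The form $\beta = \frac12(\eta\,d\xi - \xi\,d\eta)$ has $d\beta = d\alpha$, so $\alpha = \beta + dS$ for an analytic function $S$ with $S(p_1) = 0$. Since $I$ changes the signs of both $\alpha$ and $\beta$, we have $S \circ I = -S$. Direct computation gives $N^*\beta - \beta = -h\,d\theta = d(P - h\theta)$. By (F2), it follows that on $V$,
    \begin{equation} \label{step}
        \tau + \tau \circ F = P(h) - h\theta(h) + S \circ N - S,
    \end{equation}
    as the two sides have the same differential and the same value at $p_1$.

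    Next we define $Q$. For $y$ near $q$, let $B(y)$ be the length of the $2K$ segments from $I(y)$ to $J(y)$. By (F2), $dB = J^*\alpha - I^*\alpha = J^*\alpha + \alpha$. Writing $\xi' = \xi \circ J$, put
    $$ C := B + B \circ J - 2S - 2S \circ J, \qquad Q := C + a(1 - 2\log\xi) + b(1 - 2\log\xi'). $$
    Then $dC = 2\beta + 2J^*\beta$. Since $2\beta = 2a\,d\log\xi - da$, we obtain
    \begin{equation} \label{dQ}
        dQ = -2\log\xi\,da - 2\log\xi'\,db,
    \end{equation}
    which includes (\ref{Q-xi}).

    Now take $y = x_K^{m,n}$, which tends to $q$ as $m,n \to \infty$, and evaluate $a, b, \xi, \xi'$ at $y$. By (\ref{symmetry}) and (\ref{inV}), $y' := J(y) = x_K^{n,m}$, and the periodic orbit consists of four pieces:
    $$ y \xrightarrow{\ N^{m-K}\ } I(y) \xrightarrow{\ F^{2K}\ } y' \xrightarrow{\ N^{n-K}\ } I(y') \xrightarrow{\ F^{2K}\ } y. $$
    The first arrow gives $\eta(y) = e^{-(m-K)\theta(a)}\xi(y)$, and the third gives the analogous relation at $y'$. Hence
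    \begin{equation} \label{closing}
        a = \xi^2 e^{-(m-K)\theta(a)}, \qquad b = \xi'^2 e^{-(n-K)\theta(b)}.
    \end{equation}
    Since $\theta > \theta(0)/2$, these are exponentially small in $m$ and $n$, respectively. Thus $(a,b) \in R_{m,n}$. Moreover, $ma \to 0$ and $nb \to 0$, so (\ref{closing}) implies (\ref{asymp}).

    By (\ref{dQ}), the equations (\ref{closing}) say exactly that $(a,b)$ is a critical point of $f_{m,n}$. Summing (\ref{step}) along the first and third pieces, adding the other two, and then using (\ref{closing}), we find
    \begin{align*}
        \ell_{m,n} &= (m-K)\big(P(a) - a\theta(a)\big) + (n-K)\big(P(b) - b\theta(b)\big) + C(y) \\
        &= (m-K)P(a) + (n-K)P(b) + a(\log a - 2\log\xi) + b(\log b - 2\log\xi') + C(y) = f_{m,n}(a,b).
    \end{align*}

    Finally, at any point of $R_{m,n}$, the Hessian of $f_{m,n}$ has diagonal entries $1/a + \Oo(m)$ and $1/b + \Oo(n)$ and bounded off-diagonal entries. As $1/a > m^2$ and $1/b > n^2$, the function $f_{m,n}$ is strictly convex on $R_{m,n}$ for large $m$ and $n$. Its critical point is therefore its unique minimizer.
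\end{proof}

In particular, $\ell_{m,n} - 2(m+n)\ell_0 \to Q(0,0) - 4K\ell_0$, so $L_\infty$ exists.

\section{Comparing Two Systems} \label{sec:compare}

\begin{proposition} \label{prop:compare}
    If (\ref{affine}) holds with $c = 1$, then $\tilde P = P + c_1$ and $\tilde Q = Q + 2Kc_1 + c_2$ near the origin.
\end{proposition}

\begin{proof}
    Put $U = \tilde P - P - c_1$ and $W = \tilde Q - Q - 2Kc_1 - c_2$, and consider
    $$ \tilde f_{m,n} - f_{m,n} - c_1(m+n) - c_2 = (m-K)U(a) + (n-K)U(b) + W(a,b). $$
    By Proposition \ref{prop:min} and (\ref{affine}), this function is nonnegative at the minimizer of $f_{m,n}$ and nonpositive at the minimizer of $\tilde f_{m,n}$. So the segment joining the two minimizers contains a point $(a,b) \in R_{m,n}$ with
    \begin{equation} \label{zero}
        (m-K)U(a) + (n-K)U(b) + W(a,b) = 0.
    \end{equation}
    Fix an integer $j \geq 0$, set $n = m+j$, and let $m \to \infty$. The ratio $b/a$ lies between its values at the two minimizers, which by (\ref{asymp}) tend to $e^{-j\theta(0)}$ and $e^{-j\tilde\theta(0)}$. In particular, $b = \Oo(a)$.

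    Let $d$ and $\nu$ be the orders of vanishing of $U$ and $W$ at the origin, and suppose they are not both infinite.

    If $d \leq \nu$, then $U(a)$ and $U(b)$ have the same sign for large $m$, because $a$ and $b$ are small and positive. The sum of the first two terms of (\ref{zero}) then has absolute value at least a positive constant times $ma^d$, while the third term is $\Oo(a^d)$. This is impossible.

    If $d > \nu$, the first two terms are $\Oo(ma^{\nu+1}) = o(a^\nu)$. Dividing (\ref{zero}) by $a^\nu$ gives $W_\nu(1,b/a) \to 0$, where $W_\nu \neq 0$ is the homogeneous part of $W$ of degree $\nu$. This rules out $\nu = 0$. Hence $d \geq 2$, so $\tilde\theta(0) - \theta(0) = U'(0) = 0$ and $b/a \to e^{-j\theta(0)}$. The nonzero polynomial $W_\nu(1,t)$ therefore vanishes at $t = e^{-j\theta(0)}$ for every $j \geq 0$, which is also impossible.

    Thus the analytic germs $U$ and $W$ are both zero.
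\end{proof}

The main theorems now follow.

\begin{proof}[Proof of Theorem \ref{th:conj}]
    (a) After dilating the first table by $c$, we may assume $c = 1$. Proposition \ref{prop:compare} gives $\tilde\theta = \theta$, so $\tilde N = N$. Together with (\ref{Q-xi}), it also shows that
    \begin{equation} \label{chart}
        \xi = \exp\big(-\tfrac12 \partial_a Q\big), \qquad \eta = a/\xi
    \end{equation}
    are the same functions of $(a,b)$ in the two systems.

    Let $\Psi_0$ be the map that is the identity in Birkhoff coordinates. It preserves area, commutes with $I$, and conjugates $F^2$ to $\tilde F^2$. By (\ref{chart}), it sends $q$ to $\tilde q$ and is the identity in the coordinates $(a,b)$. By Lemma \ref{lem:coord}, it therefore conjugates $J$ to $\tilde J$. In other words, $\Psi_0 \circ F^{2K} = \tilde F^{2K} \circ \Psi_0$ near $I(q) = x_{-K}^\infty$.

    Let $\Gamma_0 = \{p_1\} \cup \{x_k^\infty : k \text{ odd},\ |k| \geq K\}$. The first return map of $F$ to $\Gamma_0$ is $F^{2K}$ at $x_{-K}^\infty$ and $F^2$ at all other points. Hence, for $x \in \Gamma$, the germ at $x$ of
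    $$ \Psi := \tilde F^{-j} \circ \Psi_0 \circ F^j $$
    is the same for all $j \in \Z$ with $F^j(x) \in \Gamma_0$. Use this formula with $j = 0$ on a small disc around $p_1$, with $j = 1$ on a small disc around $p_2$, and with any admissible $j$ on small discs around the finitely many remaining points of $\Gamma$, all discs being disjoint. The resulting analytic map preserves area, sends $x_k^\infty$ to $\tilde x_k^\infty$, and satisfies $\Psi \circ F = \tilde F \circ \Psi$ near $\Gamma$. It is a local diffeomorphism that is injective on the compact set $\Gamma$, so it is a diffeomorphism on a neighborhood of $\Gamma$.

    (b) Write $\Psi^*\tilde\omega = g\,\omega$. Then $g \circ F = g$ near $\Gamma$, so Lemma \ref{lem:weight} gives $g = \phi(h)$ on a neighborhood of $p_1$. Take $K$ so large that this neighborhood contains $q$ and $I(q)$. Near $q$, we then have
    $$ \phi(b) = g \circ J = g \circ I = \phi(a). $$
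    By Lemma \ref{lem:coord}, $\phi$ is a constant $c$, and by invariance $g = c$ near all of $\Gamma$. In both systems, the homoclinic orbit accumulates on $p_1$ along the positive $\xi$-axis in forward time and along the positive $\eta$-axis in backward time. So $D\Psi(p_1)$ is diagonal with positive entries in Birkhoff coordinates, and $c > 0$.

    The form $\Psi^*\tilde\alpha - c\,\alpha$ is now closed. On a neighborhood of $\Gamma$ made of finitely many disjoint discs, it equals $d\chi$ for some function $\chi$. By (F2), the function
    $$ \kappa := \tilde\tau \circ \Psi - c\,\tau - \chi \circ F + \chi $$
    has zero differential near $\Gamma$, so it is locally constant there. For large $m$ and $n$, (\ref{symmetry}) and (\ref{shadow}) show that the whole orbit $x^{m,n}$ is close to $\Gamma$. Its image under $\Psi$ is then an orbit with the same coding, namely $\tilde x^{m,n}$. Summing $\kappa$ over one period gives
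    $$ \tilde\ell_{m,n} - c\,\ell_{m,n} = \sum_{-n < k \leq m} \kappa(x_k^{m,n}) + \sum_{-m < k \leq n} \kappa(x_k^{n,m}) = \sum_{-m < k \leq m} \kappa(x_k^\infty) + \sum_{-n < k \leq n} \kappa(x_k^\infty). $$
    For large $m$ and $n$, the right side increases by $c_1 := \kappa(p_1) + \kappa(p_2)$ when either index increases by $1$. This proves (\ref{affine}).

    For the last assertion, note that (\ref{affine}) with $c = 1$ forces $c_1 = 2(\tilde\ell_0 - \ell_0)$ and $c_2 = 2(\tilde L_\infty - L_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
    Take the axis to be the vertical coordinate axis, with the third scatterers on its right. The systems have the same map $F^2$ near $p_1$. The same Birkhoff coordinates therefore serve for both, provided that the sign conventions $\xi(q) > 0$ agree. For this it suffices to show that the homoclinic orbit always approaches $p_1$ from the right.

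    Let $z_k \in \R^2$ be the position of $x_k^\infty$, let $X_k$ be its abscissa, and let $\vec n_k$ be the outward normal there. This normal bisects the directions from $z_k$ to $z_{k-1}$ and $z_{k+1}$. Suppose that $X_k < 0$ for all large odd $k$. The same then holds for large even $k$, since otherwise $\vec n_k$ would point weakly to the right while both neighbors lie to the left. As $X_k \to 0$, some $k \geq 1$ has $X_k < X_{k+1} < 0$.

    Let $o$ be the position of the $2$-periodic point on the same scatterer as $z_k$. The segment from $z_k$ to $z_{k+1}$ crosses the horizontal tangent line at $o$ in a point $w$ to the left of $o$. By convexity, $\vec n_k \cdot (w - z_k) > 0 > \vec n_k \cdot (o - z_k)$, so $\vec n_k$ points to the left. Since $z_{k+1}$ is to the right of $z_k$, the bisector property gives $X_{k-1} < X_k < 0$. Repeating this yields $X_0 < 0$, contradicting the position of $D_3$.

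    With common Birkhoff coordinates, Propositions \ref{prop:min} and \ref{prop:compare} and formula (\ref{chart}) give $x_K^{n,n} = \tilde x_K^{n,n}$ for large $n$. The collisions with indices $1, \ldots, 2n-1$ take place on $D_1 \cup D_2$, so they coincide in the two systems. In particular, both orbits reach collision $1$ along the same ray. By (\ref{symmetry}), $x_0^{n,n} = x_{2n}^{n,n}$ is a perpendicular collision, so $\frac12\ell_{n,n}$ is the length of the common part plus twice the distance between collisions $0$ and $1$. This distance is thus the same in both systems, and so is the position of collision $0$.

    These positions are distinct for distinct $n$, because a perpendicular collision is determined by its position. The closed analytic curves $\partial D_3$ and $\partial\tilde D_3$ therefore have infinitely many common points, and so they coincide.
\end{proof}

\section{Concluding Remarks}

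The proof of Proposition \ref{prop:compare} uses very little of the data. It suffices that (\ref{affine}) hold at the pairs $(m, m+j)$ for infinitely many $j \geq 0$ and, for each such $j$, infinitely many $m$. By Theorem \ref{th:conj}, any such subfamily determines $\ell_{m,n}$ for all large $m$ and $n$.

When $m$ or $n$ is small, the orbit $x^{m,n}$ need not lie in the domain of a given conjugacy. Neither Theorem \ref{th:conj}(b) nor the formula for $\ell_{m,n}$ in \cite{Osterman} covers these orbits. We also do not address Conjecture 1 of \cite{Osterman}, which asks whether the dynamics near the homoclinic orbit determines the table.

\end{document}
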